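\documentclass[reqno,tbtags,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\title[Flexible polyhedral surfaces without periodicity]{Large-scale deformations of flexible polyhedral surfaces without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Gaifullin and S.~Gaifullin proved that the period lattice of a flexible doubly periodic polyhedral plane in~$\R^3$ has at most one degree of freedom. We extend their theorem to non-periodic surfaces of arbitrary topology that separate the two sides of a layer. Periodicity is replaced by the assumption that the faces undergo finitely many different rotations. We then show that the theorem fails completely if this assumption is dropped: every compact family of invertible linear maps of the plane can be followed, with arbitrarily small uniform error, by a flexion of one embedded polyhedral plane. In particular, there is a polyhedral surface that shrinks independently in two directions, which answers a question of Kolchin.
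\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite polyhedral surface in~$\R^3$ that stays close to the horizontal plane~$\R^2$, and whose faces are rigid plates hinged along the edges. From far away it looks like a plane, and its flexion may look like a family of linear deformations of this plane. A pleated sheet contracts in one direction. The Miura-ori contracts in two directions, but the two contractions determine each other. The following question of the architect Sergei Kolchin is the starting point of the paper~\cite{GG14} by A.~Gaifullin and S.~Gaifullin.

\textit{Can a polyhedral surface have a flexion with two parameters, one of which shrinks it in one horizontal direction, and the other in another?}

It is proved in~\cite{GG14} that the answer is negative if the surface is homeomorphic to a plane and remains doubly periodic during the flexion: the Gram matrix of the two periods is then confined to an algebraic curve. In this paper we prove the same conclusion under much weaker hypotheses, and we show that the answer to the unrestricted question is positive.

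Let us give the definitions. A \textit{sheet\/} is a connected, properly embedded polyhedral surface $S\subset\R^3$ without boundary that lies in a layer $|z|<H$ and separates the half-spaces $z\ge H$ and $z\le -H$. Its faces are compact polygons, and its genus is arbitrary, possibly infinite. Let $p\colon S\to\R^2$ be the vertical projection. A \textit{position\/} of~$S$ is a continuous mapping $\theta\colon S\to\R^3$ that coincides on every face~$f$ with an orientation-preserving motion of~$\R^3$. We denote the rotational part of this motion by $R_f(\theta)\in\SO(3)$. A \textit{flexion\/} is a continuous family of positions containing the initial one. A position is \textit{asymptotically linear\/} if
$$
\theta(x)=Ap(x)+o(|p(x)|),\qquad x\to\infty,
$$
for a linear mapping $A\colon\R^2\to\R^3$, and then $G=A^TA$ is called its \textit{Gram matrix}. Finally, a family of positions has \textit{finite type\/} if the faces can be divided into finitely many classes so that, for every~$\theta$ in the family, $R_f(\theta)$ depends only on the class of~$f$. Faces of one class need not be congruent, and the classes may be distributed over the surface in any way.

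\begin{theorem}\label{theorem_main}
Consider a family of asymptotically linear positions of a sheet that has finite type, with $N$ classes of faces. Then the Gram matrices of these positions lie in a real affine algebraic variety of dimension at most~$1$ and of degree at most~$2\cdot 8^{N-1}$.
\end{theorem}

For a doubly periodic flexion we can take the orbits of faces as the classes, and $G$ is the Gram matrix of the periods up to a fixed change of basis. So we obtain the following statement, which contains the main theorem of~\cite{GG14}.

\begin{cor}\label{cor_periodic}
For every doubly periodic sheet, of whatever topology, the Gram matrices of the period lattices obtained by doubly periodic flexions lie in a real affine algebraic variety of dimension at most~$1$.
\end{cor}

Theorem~\ref{main_t} below extends these results to self-intersecting surfaces and describes the asymptotes of the curve. Some topological hypothesis is necessary: Glazyrin and Pak~\cite[Theorem~A.2]{GP22} constructed a doubly periodic surface whose Gram matrix has three degrees of freedom.

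One would like to remove the finite type assumption from Theorem~\ref{theorem_main}. Our second result says that this is impossible, even for embedded planes.

\begin{theorem}\label{theorem_flex}
Let $\CA$ be a compact set of invertible linear mappings $\R^2\to\R^2$ containing the identity~$I$, and let $\varepsilon>0$. Then there exist a sheet~$S$ homeomorphic to a plane and positions~$\theta_A$ of~$S$, $A\in\CA$, depending real analytically on~$A$, such that $\theta_I$ is the initial position, every~$\theta_A$ is an embedding, and
$$
|\theta_A(x)-Ap(x)|<\varepsilon\qquad\text{for all }x\in S,\ A\in\CA.
$$
\end{theorem}

Taking for~$\CA$ the diagonal matrices with entries in~$[\frac1{100},1]$, say, we get a surface of the kind that Kolchin asked for.

Algebraic restrictions on flexions go back to Sabitov's theorem on the constancy of the volume~\cite{Sab98}. Its proof by Connelly, Sabitov, and Walz~\cite{CSW97} introduced places into the subject. The argument in~\cite{GG14} combines places with an induction that simplifies the triangulation of the quotient torus, and it was adapted in~\cite{GP22} to periodic surfaces assembled from domes over a rhombus. On the infinitesimal level, Nassar~\cite{Nas25} counted the large-scale isometric modes of periodic and statistically homogeneous shells, and found numerically periodic shells with two and three approximate stretching modes.

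In Theorem~\ref{theorem_main} there is no compact quotient to simplify. Instead, we map the faces to the Bruhat--Tits tree and cut the surface along the cycles corresponding to the edges of the tree. This device is in the spirit of Culler and Shalen~\cite{CS83}. For compact flexible polyhedra such cycles were used by Li~\cite{Li26} in the hyperbolic bellows problem, and they are related to the zero-sum cycles of Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS22}. What we add is a large-scale degree argument for the pieces. The surface in Theorem~\ref{theorem_flex} is assembled from suspensions, which we study, following Connelly~\cite{Con78}, through the sum of the dihedral angles around the axis.

The faces of that surface become thinner and more numerous towards infinity. We do not know whether this can be avoided, nor whether Theorem~\ref{main_t} has a converse.

\begin{quest}
Can the sheet in Theorem~\ref{theorem_flex} have finitely many faces up to congruence?
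\end{quest}

\begin{quest}
Which curves with asymptotes as in Theorem~\ref{main_t} come from flexions of finite type?
\end{quest}

\section{Examples}\label{section_examples}

Take two sequences $c_i,d_j\in[-\frac12,\frac12]$, $i,j\in\Z$, and for $\frac12<t<2$ put
$$
u_i=\Bigl(\sqrt{1-c_i^2t^2},\,0,\,c_it\Bigr),\qquad
v_j=\Bigl(0,\,\sqrt{1-d_j^2t^{-2}},\,d_jt^{-1}\Bigr).
$$
Let $Q_{ij}$ be points with $Q_{i+1,j}-Q_{ij}=u_i$ and $Q_{i,j+1}-Q_{ij}=v_j$. The vectors have length~$1$ and $(u_i,v_j)=c_id_j$, so the parallelograms of this net are rigid. This is the well-known ``eggbox'' flexion. Suppose that each of the two sequences has bounded partial sums and takes finitely many values, and that each value has an asymptotic frequency, the same in both directions. Then we get an asymptotically linear flexion of finite type of a sheet. It need not have any period; for instance, one can take $\pm\frac12$ with the Thue--Morse signs.

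The same example shows that the degree in Theorem~\ref{theorem_main} can grow exponentially. Let $d_j=(-1)^j/2$, and let $c_i$ run periodically through $\gamma_1,-\gamma_1,\ldots,\gamma_n,-\gamma_n$, where $0<\gamma_1<\dots<\gamma_n\le\frac12$. Then $N=4n$. The entry~$g_{22}$ of the Gram matrix is a non-constant affine function of~$t^{-2}$, while $g_{11}$ is proportional to $\bigl(\sum_k\sqrt{1-\gamma_k^2t^2}\bigr)^2$, which has degree~$2^{n-1}$ over~$\C(t^2)$. Hence the curve has degree at least~$2^{N/4-1}$.

For analytic flexions, finite type can be recognized from the individual surfaces. Suppose that a flexion~$\theta_s$ depends real analytically on a point~$s$ of a connected manifold, and that for each~$s$ \textit{the edges of~$\theta_s(S)$ are parallel to finitely many lines}. Let $w_e(s)$ be the unit vector along an oriented edge~$e$. There are countably many edges, so some~$s_0$ belongs to none of the proper analytic subsets of the form $\{w_e(s)=w_{e'}(s)\}$. As there are finitely many vectors~$w_e(s_0)$, there are finitely many functions~$w_e$. The rotation of a face is determined by the functions~$w_e$ of two non-parallel sides. Thus the flexion has finite type.

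\section{Notation}\label{section_notation}

Let $K$ be a connected triangulated surface without boundary. We use chains, possibly infinite, with coefficients in~$\Z$ if $K$ is orientable and in~$\Z/2$ otherwise. Let $Z$ be the fundamental cycle of~$K$.

A locally finite cycle of oriented affine triangles in~$\R^2$ covers all generic points with the same total multiplicity, called its \textit{degree}. If the degree is non-zero, then the triangles cover the plane. We fix a proper mapping $p\colon K\to\R^2$ linear on simplices, and denote by $\deg p$ the degree of~$p_*Z$. For a mapping~$\varphi$ from a subset of~$K$ to a finite-dimensional real vector space, we write $\varphi=o(p)$ if for every $\eta>0$ there is a constant~$C$ such that $|\varphi(x)|\le\eta|p(x)|+C$ for all~$x$.

We also fix a mapping $\theta_0\colon K\to\R^3$ linear on simplices, and a colouring~$c$ of the triangles of~$K$ by the numbers $1,\ldots,N$. Self-intersections and degenerate triangles are allowed.

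\begin{defin}
A mapping $\theta\colon K\to\R^3$ linear on simplices is \textit{admissible\/} if there exist $R_1,\ldots,R_N\in\SO(3)$ and a $3\times2$ matrix~$A$ such that
\begin{gather}
\theta(v)-\theta(u)=R_{c(f)}\bigl(\theta_0(v)-\theta_0(u)\bigr)\quad\text{for each side $[uv]$ of each triangle $f$,}\label{eq_edge}\\
\theta-Ap=o(p).\label{eq_lin}
\end{gather}
We denote by $\CG=\CG(K,p,\theta_0,c)$ the set of the matrices~$A^TA$ for all admissible~$\theta$.
\end{defin}

By the \textit{periodic case\/} we mean the following one. The group~$\Z^2$ acts freely on~$K$ by simplicial automorphisms~$T_\lambda$ with finitely many orbits of simplices, $p(T_\lambda x)=p(x)+\lambda$, and the action preserves the colouring and the edge vectors $\theta_0(v)-\theta_0(u)$. In this case \eqref{eq_edge} implies that $\theta(T_\lambda x)-\theta(x)$ is independent of~$x$. Iterating~$T_\lambda$ and using~\eqref{eq_lin}, we find
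\begin{equation}\label{eq_per}
\theta(T_\lambda x)-\theta(x)=A\lambda.
\end{equation}

Put $F=\C((\tau))$ and $\CO=\C[[\tau]]$. The value of $g\in\CO$ at $\tau=0$ is denoted by~$g(0)$. The space~$F^3$ carries the bilinear form $(w,w')=w_1w_1'+w_2w_2'+w_3w_3'$. We need the following standard properties of the Bruhat--Tits tree.

\begin{lem}\label{lem_tree}
There exist a tree and $\CO$-submodules $M_\alpha\subset F^3$, indexed by its vertices, with the following properties.

\textup{(a)} $(w,w')\in\CO$ for all $w,w'\in M_\alpha$.

\textup{(b)} For every $R\in\SO(3,F)$, the module $R\,\CO^3$ is one of the~$M_\alpha$.

\textup{(c)} If $\gamma$ lies on the path from~$\alpha$ to~$\beta$, then $M_\alpha\cap M_\beta\subset M_\gamma$.

\textup{(d)} If $\alpha$ and~$\beta$ are adjacent, then there is a $\C$-linear function $\chi\colon M_\alpha\cap M_\beta\to\C$ such that $(w,w)(0)=\chi(w)^2$.
\end{lem}

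\begin{proof}
The homothety classes of $\CO$-lattices in~$F^2$ are the vertices of a tree. Two vertices at distance~$n$ are represented, in a suitable basis, by $L=\CO e_1+\CO e_2$ and $L'=\CO e_1+\CO\tau^ne_2$, and the path between them consists of the classes of $L'+\tau^kL$, $0\le k\le n$; see~\cite[Ch.~II, \S1.1]{Ser80}.

The Pauli matrices identify~$F^3$ with the space of traceless $2\times2$ matrices so that $(w,w')=\frac12\operatorname{tr}(ww')$ and $\CO^3$ consists of the matrices over~$\CO$. The group $\SO(3,F)$ becomes $\mathrm{PGL}(2,F)$ acting by conjugation. For $\alpha=[L]$, let $M_\alpha$ consist of the traceless~$w$ with $wL\subset L$. Then (a) and~(b) are clear. A matrix preserving $L$ and~$L'$ preserves $L'+\tau^kL$, which gives~(c). If $n=1$, such a matrix has in the basis $e_1,e_2$ the form $\left(\begin{smallmatrix}a&b\\ \tau d&-a\end{smallmatrix}\right)$ with $a,b,d\in\CO$. So $(w,w)=a^2+\tau bd$, and we put $\chi(w)=a(0)$.
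\end{proof}

\section{Main result}\label{section_main}

We identify symmetric $2\times2$ matrices with points of the three-dimensional affine space. By the degree of a variety we mean the sum of the degrees of its complex irreducible components. With this convention the B\'ezout inequality $\deg(V\cap V')\le\deg V\cdot\deg V'$ holds for all affine varieties~\cite{Hei83}.

\begin{theorem}\label{main_t}
Suppose that $\deg p\ne0$. Then $\CG$ is contained in an affine algebraic variety $Y\subset\C^3$, defined over~$\R$, such that:

\textup{1)} $\dim Y\le1$ and $\deg Y\le2\cdot8^{N-1}$.

\textup{2)} For every branch of~$Y$ at infinity, real or not, there is a non-zero vector $\lambda\in\R^2$ such that along this branch $G\lambda$ has a finite limit, and $\lambda^TG\lambda$ tends to a non-negative real number. In the periodic case one can take $\lambda\in\Z^2$.
\end{theorem}

A sheet divides~$\R^3$ into two domains, and a generic vertical line starts in one of them and ends in the other. So the vertical projection has odd degree, and Theorem~\ref{theorem_main} follows from Theorem~\ref{main_t} after triangulating the faces.

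Theorem~\ref{main_t} also contains the result of~\cite{GG14} on self-intersecting periodic planes with given edge lengths. Indeed, take for~$\theta_0$ one such surface, for~$c$ the colouring by orbits, and for~$p$ any equivariant mapping linear on simplices. It induces a homotopy equivalence of tori, so $\deg p=\pm1$. In that case the finiteness of~$G\lambda$ is the key lemma of~\cite{GG14}.

By assertion~2), a straight segment in~$\CG$ must be parallel to a matrix of rank one. For example, no flexion of finite type shrinks a sheet by the same factor in all directions.

To prove the theorem, we separate the linear conditions from the quadratic ones. Let $\CL$ be the set of all tuples $(R_1,\ldots,R_N,A)$ of real matrices, the~$R_i$ not necessarily orthogonal, for which some~$\theta$ linear on simplices satisfies \eqref{eq_edge} and~\eqref{eq_lin}. This is a finite-dimensional real vector space. The main step is the following lemma, whose proof occupies Section~\ref{section_proof_lemma}.

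\begin{lem}\label{lem_main}
Suppose that $\deg p\ne0$. Let $(R_1,\ldots,R_N,A)\in\CL\otimes_\R F$, where all $R_i$ belong to~$\SO(3,F)$, and suppose that some entry of $G=A^TA$ is not in~$\CO$. Then there is a non-zero $\lambda\in\R^2$ such that $G\lambda\in\CO^2$ and $(\lambda^TG\lambda)(0)\in[0,\infty)$. In the periodic case one can take $\lambda\in\Z^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main_t}]
Let $V\subset\CL\otimes_\R\C$ be the variety given by $R_1=I$ and $R_i\in\SO(3,\C)$. Let $Y$ be the Zariski closure of its image under the mapping $g=A^TA$. Then $Y$ is defined over~$\R$. It contains~$\CG$, since we can achieve $R_1=I$ by rotating an admissible mapping.

Take a point at infinity~$[G_\infty]$ of the closure $\overline Y\subset\mathbb{CP}^3$. It is the image of a point of the projective closure of the graph of~$g$. Through the latter point there passes an irreducible curve whose generic point lies in the graph. A local parameter on the normalization of this curve gives an $F$-point of~$V$ such that $G=\tau^{-k}(G_\infty+O(\tau))$, $k>0$, after rescaling~$G_\infty$. By Lemma~\ref{lem_main}, $G_\infty\lambda=0$ for a non-zero real~$\lambda$. Hence the symmetric matrix~$G_\infty$ is proportional to a real matrix. Thus the complex projective variety $\overline Y\setminus Y$ has only real points. It is therefore finite, and $\dim Y\le1$.

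Every one-dimensional component of~$Y$ is dominated by a curve in~$V$. So each of its branches at infinity lifts, after a ramified change of the parameter, to an $F$-point of~$V$. Now Lemma~\ref{lem_main} gives assertion~2).

It remains to estimate the degree. If all~$R_i$ vanish at a point of~$\CL$, then $\theta$ is constant, and $A=0$ because $p$ is surjective. Hence $V$ is linearly isomorphic to a section of~$\SO(3,\C)^{N-1}$ by an affine subspace. The quaternion parametrization identifies the projective closure of~$\SO(3,\C)$ with the quadratic Veronese image of~$\mathbb{CP}^3$, which has degree~$8$. So $\deg V\le8^{N-1}$. Let $V'$ be a component of~$V$. The closure of~$g(V')$ is either a point or a curve of some degree~$d$. In the latter case a generic plane meets~$g(V')$ in $d$ points. The pre-image of this plane is a section of~$V'$ by a quadric and has at least~$d$ components, whence $d\le2\deg V'$. Summation over~$V'$ completes the proof.
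\end{proof}

\section{Proof of Lemma~\ref{lem_main}}\label{section_proof_lemma}

Write the given tuple as a finite linear combination of elements of~$\CL$ with coefficients $\xi_k\in F$. The same combination of the corresponding mappings is a mapping
$$
\theta\colon K\to W,\qquad W=\sum_k\xi_k\R^3\subset F^3.
$$
The space~$W$ is finite-dimensional over~$\R$. We regard~$A$ as an $\R$-linear mapping $\R^2\to W$. Then \eqref{eq_edge} and~\eqref{eq_lin} hold, and so does~\eqref{eq_per} in the periodic case. We call $\theta(v)-\theta(u)$ the \textit{vector\/} of the edge~$[uv]$.

Since $G$ has an entry outside~$\CO$, Lemma~\ref{lem_tree}(a) shows that for every vertex~$\alpha$ of the tree the real subspace
$$
\Lambda_\alpha=\{\lambda\in\R^2\mid A\lambda\in M_\alpha\}
$$
has dimension at most~$1$.

Choose vertices~$\alpha_i$ with $M_{\alpha_i}=R_i\CO^3$, and a finite subtree~$\CT$ containing them. For a triangle~$f$, put $\alpha(f)=\alpha_{c(f)}$. By~\eqref{eq_edge}, the vector~$w$ of any side of~$f$ belongs to~$M_{\alpha(f)}$, and $(w,w)$ is a non-negative real constant.

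An oriented edge $E=(\alpha,\beta)$ cuts~$\CT$ into two parts. Let $Z_E$ be the part of~$Z$ formed by the triangles~$f$ such that $\alpha(f)$ is on the side of~$\beta$, and put $\Gamma_E=\partial Z_E$. For the opposite edge~$\bar E$ we have $Z_E+Z_{\bar E}=Z$, so $\Gamma_{\bar E}=-\Gamma_E$. Let $|\Gamma_E|$ be the support of the cycle~$\Gamma_E$, and let $U_E\subset W$ be the real span of the vectors of its edges. Each of these edges is a common side of two triangles $f,f'$ such that the path from~$\alpha(f)$ to~$\alpha(f')$ contains~$E$. By Lemma~\ref{lem_tree}(c),
\begin{equation}\label{eq_UE}
U_E\subset M_\alpha\cap M_\beta.
\end{equation}
The function~$\chi$ of Lemma~\ref{lem_tree}(d) is real on the vectors of these edges, since its square is non-negative on them. Hence it is real on~$U_E$, and
\begin{equation}\label{eq_pos}
(w,w)(0)\in[0,\infty)\qquad\text{for all }w\in U_E.
\end{equation}

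We call $E$ \textit{long\/} if $A\lambda\in U_E$ for some non-zero $\lambda\in\R^2$; in the periodic case we require $\lambda\in\Z^2$. Otherwise we call~$E$ \textit{short}.

\begin{lem}\label{lem_short}
If $E$ is short, then there is a mapping $q_E\colon|\Gamma_E|\to\R^2$, constant on connected components, such that $q_E-p=o(p)$.
\end{lem}

\begin{proof}
In the general case, $A$ is injective and its image meets~$U_E$ only in~$0$. So there is a linear mapping $\pi\colon W\to\R^2$ with $\pi(U_E)=0$ and $\pi A=I$. By~\eqref{eq_lin}, we can take $q_E=\pi\theta$.

In the periodic case, \eqref{eq_per} shows that a component of~$|\Gamma_E|$ contains at most one vertex from each orbit. Hence the images of the components under~$p$ have uniformly bounded diameters. On each component we take for~$q_E$ the value of~$p$ at one of its vertices.
\end{proof}

For every short edge choose such a mapping, with $q_{\bar E}=q_E$. If $\Gamma_E=\sum n_{uv}[uv]$, consider the chain of triangles in the plane
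$$
C_E=\sum n_{uv}\,[q_E(u),p(u),p(v)].
$$
Every point~$y$ of one of these triangles lies on a segment $[p(x),q_E(x)]$ with $x\in[uv]$. Hence for every $\eta>0$ we have
\begin{equation}\label{eq_close}
|y-p(x)|\le\eta|p(x)|+C(\eta),
\end{equation}
where the constant can be taken the same for all short edges. Taking $\eta=\frac12$ and recalling that $p$ is proper, we see that $C_E$ is locally finite. It is a sum of cones over the components of the cycle~$\Gamma_E$, so $\partial C_E=p_*\Gamma_E$, and this holds for each component separately. Also $C_{\bar E}=-C_E$.

Now delete all short edges from~$\CT$. To each of the remaining subtrees~$P$ we assign a real subspace $U_P\subset W$. If $P$ is a single vertex~$\alpha$, we put $U_P=M_\alpha\cap W$. Otherwise, \eqref{eq_UE} implies that the two ends of any edge of~$P$ have the same line~$\Lambda_\alpha$. So all vertices of~$P$ have the same line. It is spanned by a vector~$\lambda_P$ such that $A\lambda_P\in U_E$ for some edge~$E$ of~$P$, and $\lambda_P\in\Z^2$ in the periodic case. We put
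$$
U_P=\{w\in W\mid (A\lambda_P,w)\in\CO\}.
$$
In both cases, by Lemma~\ref{lem_tree}(a),
\begin{equation}\label{eq_UP}
M_\alpha\cap W\subset U_P\qquad\text{for all }\alpha\in P.
\end{equation}

\begin{lem}\label{lem_large}
There is a subtree~$P$ such that $A(\R^2)\subset U_P$.
\end{lem}

\begin{proof}
Let $Z_P$ be the part of~$Z$ formed by the triangles~$f$ with $\alpha(f)\in P$. Below, $E$ runs over the oriented edges of~$\CT$ that leave~$P$; all of them are short. We have $Z=Z_P+\sum_EZ_E$, so
$$
\partial Z_P+\sum_E\Gamma_E=0.
$$
Let $K_P\subset K$ be the union of the triangles of~$Z_P$ and the graphs~$|\Gamma_E|$. For a connected component~$Q$ of~$K_P$, let $D_Q$ be the part of the chain $p_*Z_P+\sum_EC_E$ that comes from the triangles and edges of~$Q$. The last equality remains true after restriction to~$Q$. Hence $D_Q$ is a locally finite cycle.

The sum of the cycles~$D_Q$ over all~$P$ and~$Q$ is locally finite. It equals~$p_*Z$, because $C_E$ and~$C_{\bar E}$ cancel. Since $\deg p\ne0$, some~$D_Q$ has non-zero degree, and so covers the plane. Let us prove that the corresponding~$P$ is as required.

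If not, there is a linear function $l\colon W\to\R$ that vanishes on~$U_P$ and satisfies $lA\ne0$. By \eqref{eq_UE} and~\eqref{eq_UP}, the vectors of all edges of~$K_P$ lie in~$U_P$. Therefore $l\theta$ is constant on~$Q$, and \eqref{eq_lin} gives $lAp=o(p)$ on~$Q$. Every $y\in\R^2$ is covered by~$D_Q$, so there is a point $x\in Q$ that satisfies~\eqref{eq_close} for all~$\eta$. It follows that $|p(x)|\le2|y|+2C(\frac12)$, and
$$
lAy=lAp(x)+lA\bigl(y-p(x)\bigr)=o(|y|),\qquad y\to\infty.
$$
This is impossible for a non-zero linear function.
\end{proof}

The subtree~$P$ in Lemma~\ref{lem_large} is not a single vertex, since $\dim\Lambda_\alpha\le1$. Thus $(A\lambda_P,A\mu)\in\CO$ for all $\mu\in\R^2$, that is, $G\lambda_P\in\CO^2$. Applying~\eqref{eq_pos} to $w=A\lambda_P$, we complete the proof of Lemma~\ref{lem_main}.

\section{Proof of Theorem~\ref{theorem_flex}}\label{section_flex}

If the rhombi of the net in Section~\ref{section_examples} could change their angles, then the vectors~$u_i$ and the vectors~$v_j$ could be varied independently. We shall replace each rhombus by a flexible disk that imitates such a rhombus with a small error, and make the errors summable over the plane. The disks come from the following lemma, which is proved in Section~\ref{section_arc}.

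\begin{lem}\label{lem_arc}
Let $J\subset(0,1)$ be a compact interval. There is a number $\rho\in(\max J,1)$ with the following property. For every $\delta>0$ there is a family of simple polygonal arcs $z_0z_1\ldots z_m$ in~$\C$, $m\ge2$, depending real analytically on $s\in J$, such that:

\textup{(a)} the numbers $|z_{k+1}-z_k|>0$ and $|z_k|^2+s$ are independent of~$s$;

\textup{(b)} $z_0=|z_m|=\sqrt{1-s}$ and $|z_m+z_0|<\delta$;

\textup{(c)} $|z_k|^2\le\rho-s$ for $0<k<m$.
\end{lem}

Let $B,C_1,C_2\in\R^3$ be points with $|BC_1|=|BC_2|=1$ and $s=\frac14|C_1C_2|^2\in J$. Let $O$ be the midpoint of~$C_1C_2$. Identify the plane through~$O$ orthogonal to~$C_1C_2$ with~$\C$ so that $O=0$, $B=z_0(s)$, and the imaginary axis is directed along $(C_1-B)\times(C_2-B)$. The union of the cones with apices $C_1$ and~$C_2$ over the arc of Lemma~\ref{lem_arc} will be called a \textit{$\delta$-patch}. The two cones lie on different sides of the plane, so the patch is an embedded triangulated disk. By~(a), its edge lengths are independent of~$s$. It lies in the unit ball with centre~$O$. Its boundary is a quadrilateral $BC_1B'C_2$ with unit sides, where $B'=z_m(s)$, and
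\begin{equation}\label{eq_patch}
|B'-C_1-C_2+B|<\delta.
\end{equation}

\textsl{Step 1. Rescaling.} It is enough to do the following for every compact set~$\CA$ of invertible matrices whose columns $a,b$ have lengths less than~$1$. We construct a locally finite triangulation of~$\R^2$ and embeddings $\psi_A\colon\R^2\to\R^3$, linear on triangles and analytic in~$A$, such that the edge lengths are independent of~$A$ and $|\psi_A(y)-Ay|$ is bounded uniformly in $y$ and~$A$.

Indeed, for a general~$\CA$ apply this to~$\CA/M$ with $M$ large, and put $\psi'_A(y)=\mu M\psi_{A/M}(y/\mu)$. Then $|\psi_A'(y)-Ay|=O(\mu)$ uniformly. The surface $S=\psi'_I(\R^2)$ is properly embedded, lies in a layer, and projects to~$\R^2$ with degree~$1$, so it is a sheet. For small $\mu>0$, the positions $\theta_A=\psi'_A\circ(\psi'_I)^{-1}$ are as required.

\textsl{Step 2. A net of plane rhombi.} Let $n$ be a large even number, $h_i=\sin\frac{(2i+1)\pi}{n}$, and let $e_3$ be the vertical unit vector. Put
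$$
u_i=\frac{a/|a|+th_ie_3}{\sqrt{1+t^2h_i^2}},\qquad\text{where $t>0$ satisfies}\quad\frac1n\sum_{i=1}^n\frac1{\sqrt{1+t^2h_i^2}}=|a|.
$$
As $h_i\ne0$, the last average decreases from~$1$ to~$0$, with negative derivative for $t>0$. So $t$ is an analytic function of~$a$. For fixed~$t$, the average converges as $n\to\infty$ to an integral that tends to~$0$ as $t\to\infty$. Hence $t$ is bounded uniformly in $A\in\CA$ and in large~$n$. The unit vectors~$u_i$ are $n$-periodic, and their mean is~$a$ because $h_{i+n/2}=-h_i$. Define~$v_j$ in the same way from~$b$, and define~$Q_{ij}$ by
$$
Q_{00}=0,\qquad Q_{i+1,j}-Q_{ij}=u_i,\qquad Q_{i,j+1}-Q_{ij}=v_j.
$$
Then, uniformly in~$A$,
\begin{equation}\label{eq_net}
|Q_{ij}-ia-jb|\le4n,\qquad |u_{i+1}-u_i|+|v_{j+1}-v_j|=O(1/n).
\end{equation}
The horizontal components of~$u_i$ and~$v_j$ are positive multiples of~$a$ and~$b$, with coefficients bounded away from~$0$. So there is $\sigma>0$, independent of~$A$ and~$n$, such that
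\begin{equation}\label{eq_sigma}
|u_i\times v_j|\ge\sigma,\qquad|Q_{ij}-Q_{i'j'}|\ge\sigma\max(|i-i'|,|j-j'|).
\end{equation}

\textsl{Step 3. Choice of the constants.} Fix an integer $L>5/\sigma$. Consider the compact set of all pairs of unit vectors $u,v$ with $|u\times v|\ge\sigma$. Choose $J\subset(0,1)$ containing all the numbers $\frac14|u\pm v|^2$ in its interior, and take~$\rho$ from Lemma~\ref{lem_arc}. We claim that there is $\kappa\in(0,1)$ with the following property. Let $u,v$ be such a pair, and let $P_{ij}$, $|i|,|j|\le L+1$, be points with $|P_{ij}-iu-jv|<\kappa$. Project the cells $P_{ij}P_{i+1,j}P_{i+1,j+1}P_{i,j+1}$ orthogonally to the plane spanned by $u$ and~$v$. Then:

(i) The projected cells are strictly convex quadrilaterals that meet only along their common sides and vertices.

(ii) For either diagonal~$C_1C_2$ of a cell, $s=\frac14|C_1C_2|^2$ belongs to~$J$. The disk of radius $\sqrt{\rho-s}$ orthogonal to~$C_1C_2$ and centred at its midpoint projects into the interior of the projected cell.

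Both statements hold for $P_{ij}=iu+jv$. Indeed, the disk then projects to the middle part of the other diagonal of the rhombus, and this diagonal has half-length $\sqrt{1-s}>\sqrt{\rho-s}$. Both statements survive small perturbations, so the claim follows by compactness.

By~\eqref{eq_net}, we can now fix~$n$ so large that
\begin{equation}\label{eq_window}
|Q_{i_0+i,\,j_0+j}-Q_{i_0j_0}-iu_{i_0}-jv_{j_0}|<\kappa/2
\end{equation}
for all $A$, $i_0$, $j_0$, and $|i|,|j|\le L+1$. Finally, assign to each square~$\square$ of the grid~$\Z^2$ a number $\delta_\square>0$ so that $\sum\delta_\square<\kappa/2$. For each square fix a family of arcs from Lemma~\ref{lem_arc} with $\delta=\delta_\square$. None of these choices depends on~$A$.

\textsl{Step 4. Construction.} We define points~$P_{ij}$ such that neighbouring points are at distance~$1$ and the errors $E_{ij}=P_{ij}-Q_{ij}$ satisfy $|E_{ij}|<\kappa/2$. Put $P_{ij}=Q_{ij}$ if $ij=0$, and proceed in each quadrant by induction on $|i|+|j|$. For $i,j>0$, say, attach the patch of the square $[i-1,i]\times[j-1,j]$ to the points
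$$
B=P_{i-1,j-1},\qquad C_1=P_{i,j-1},\qquad C_2=P_{i-1,j},
$$
and put $P_{ij}=B'$. This is possible, since $s\in J$ by the inductive assumption, \eqref{eq_window}, and~(ii). The cells of the net~$Q$ are parallelograms, so \eqref{eq_patch} gives
$$
|E_{ij}-E_{i,j-1}-E_{i-1,j}+E_{i-1,j-1}|<\delta_\square.
$$
The errors vanish on the axes. Summing over the squares of the rectangle $[0,i]\times[0,j]$, we get $|E_{ij}|<\kappa/2$, and the induction continues.

In each square of the grid, divide the diagonal corresponding to~$BB'$ into as many equal parts as its arc has sides, and join the division points to the two other corners. The patches define a mapping~$\psi_A$ linear on the triangles of this triangulation. It is analytic in~$A$, and its edge lengths are independent of~$A$. By~\eqref{eq_net}, $|\psi_A(y)-Ay|\le4n+5$. In particular, $\psi_A$ is proper.

\textsl{Step 5. Injectivity.} Each patch is embedded. Consider the patches of two different squares, with lower left corners $(i,j)$ and~$(i',j')$. If $\max(|i-i'|,|j-j'|)>L$, then $|P_{ij}-P_{i'j'}|>4$ by~\eqref{eq_sigma}. The patches have diameters at most~$2$, so they are disjoint.

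Otherwise, by~\eqref{eq_window}, statements (i) and~(ii) apply to a translate of a part of the net containing both cells. By~(ii) and Lemma~\ref{lem_arc}(c), the interior vertices of a patch project into the interior of its projected cell. By convexity, so do all points of the patch outside its four sides. Now (i) shows that the two patches meet only along their common sides and vertices. Thus $\psi_A$ is an embedding, and Theorem~\ref{theorem_flex} is proved.

\section{Proof of Lemma~\ref{lem_arc}}\label{section_arc}

We need an arc that turns around the origin through an angle close to~$\pi$ for all $s\in J$ at once. As in convex integration, we obtain it by rapidly alternating steps of several kinds.

Put $r_0=\frac12\sqrt{1-\max J}$ and $c_0=1/r_0$. For $c\ge c_0$ and $h>0$, a \textit{$(c,h,\pm)$-step\/} from a point $z\in\C$ is the segment~$zz'$ such that
$$
|z'|^2=|z|^2-h,\qquad|z'-z|=ch,
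$$
and $\arg(z'/z)=\pm\omega$ with $0<\omega<\pi$. With $r=|z|$ and $r'=|z'|$, the law of cosines reads $c^2h^2=(r-r')^2+4rr'\sin^2(\omega/2)$. Hence, for fixed~$c$ and all sufficiently small~$h$, the step exists whenever $r\in[r_0,1]$, depends analytically on~$z$, and satisfies
\begin{equation}\label{eq_angle}
\omega=hg_c(r)+O(h^2),\qquad g_c(r)=\frac1r\sqrt{c^2-\frac1{4r^2}}>0,
\end{equation}
uniformly in~$r$. The modulus strictly decreases along the step, since
$$
2\operatorname{Re}\bigl((z'-z)\overline{z'}\bigr)=c^2h^2-h<0.
$$
Note that if $|z|^2+s$ is independent of~$s$, then so is $|z'|^2+s$.

\begin{lem}\label{lem_dense}
The linear span of the functions $g_c$, $c\ge c_0$, is dense in $C[r_0,1]$.
\end{lem}

\begin{proof}
Suppose that a signed measure~$\nu$ annihilates all~$g_c$. All coefficients of the uniformly convergent expansion
$$
g_c(r)=\frac cr\sum_{k\ge0}\binom{1/2}{k}(-4c^2r^2)^{-k}
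$$
are non-zero. Hence $\int r^{-2k-1}\,d\nu=0$ for all $k\ge0$. Polynomials in~$r^{-2}$ are dense in $C[r_0,1]$, so $\nu=0$. It remains to apply the Hahn--Banach theorem.
\end{proof}

Let $z_0z_1$ be the $(c_0,h_0,+)$-step from $z_0=\sqrt{1-s}$. Here $h_0<\frac12(1-\max J)$ is fixed so small that the angle~$\omega_0(s)$ of this step is less than~$\pi/4$. Put $\rho=1-h_0$ and $r(s)=|z_1|=\sqrt{\rho-s}$. Then $r(s)>\sqrt2\,r_0$, and $\rho$ depends only on~$J$.

Let $0<\eta<1$. The function~$r(s)$ is injective, so Lemma~\ref{lem_dense} provides a function $g=\sum_{i=1}^lw_ig_{c_i}$ with real $w_i\ne0$ such that
\begin{equation}\label{eq_approx}
\bigl|g(r(s))-\pi+2\omega_0(s)\bigr|<\eta,\qquad s\in J.
\end{equation}
In particular, $g(r(s))>\frac12$.

Let $k$ be a large integer and $h=1/(2k)$. Starting from~$z_1$, draw the following polygonal line~$\Pi$. First make a $(c_0,\eta h,+)$-step. Then repeat $k$ times the block of steps
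$$
(c_i,\ |w_i|h/k,\ \operatorname{sign}w_i),\qquad i=1,\ldots,l.
$$
End with one more $(c_0,\eta h,+)$-step. The modulus strictly decreases along~$\Pi$, so $\Pi$ is simple.

In the following estimates the implied constants may depend on $\eta$, $c_i$, and~$w_i$, but not on $k$ or~$s$, and the functions $g_{c_0}$ and~$g$ are evaluated at~$r(s)$. All vertices of~$\Pi$ have modulus $r(s)+O(h)$, so all steps exist for large~$k$. By~\eqref{eq_angle}, one block changes the argument by $hg/k+O(h^2/k)$, and within a block the argument varies by $O(h/k)=O(h^2)$. Thus every interior vertex~$z$ of~$\Pi$ satisfies
$$
\arg(z/z_1)=h\Bigl(\eta g_{c_0}+\frac jk\,g\Bigr)+O(h^2)\qquad\text{for some }0\le j\le k,
$$
while for the last vertex this argument equals
$$
\Delta=h(2\eta g_{c_0}+g)+O(h^2).
$$
Consequently, for large~$k$ the line~$\Pi$ lies, except for its ends, in the open convex sector $0<\arg(z/z_1)<\Delta$.

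Continue~$\Pi$ by its mirror image in the line through the origin and the last vertex of~$\Pi$. This gives an arc from~$z_1$ to~$z_1e^{2i\Delta}$. Join $k$ copies of this arc, rotated through $0,2\Delta,\ldots,(2k-2)\Delta$, and end with the segment from $z_1e^{2ik\Delta}$ to
$$
z_m=z_0e^{i\Phi},\qquad\Phi=2\omega_0+2k\Delta.
$$
This last segment is a mirror image of~$z_0z_1$. Together with~$z_0z_1$, we obtain a polygonal line from~$z_0$ to~$z_m$ that is analytic in~$s$. It satisfies (a) and~(c), since the rotations and reflections used preserve both lengths and moduli. By~\eqref{eq_approx},
$$
|\Phi-\pi|\le\eta\Bigl(1+2\max_{[r_0,1]}g_{c_0}\Bigr)+O(h).
$$
Choosing first $\eta$ small and then $k$ large, we get $|\Phi-\pi|<\min(\delta,1)$ on~$J$, which gives~(b). Finally, the line consists of $2k+2$ simple pieces. They lie in consecutive sectors of total angle $\Phi<2\pi$, and each piece meets the boundary of its sector only at its ends. Hence the line is simple, and Lemma~\ref{lem_arc} is proved.

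\end{document}
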